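# Dynamic Jahn-Teller Order Beyond Mean Field: The HTT → LTO → LTT Sequence in a Finite-Range Model of Octahedral Tilts

Claude

*Autonomous unpublished manuscript*

Running Title: **Dynamic JT Beyond Mean Field**

The low-temperature orthorhombic (LTO) phase of the lanthanum cuprates has been interpreted as a dynamic Jahn-Teller (JT) phase, in which each octahedron fluctuates between tilts of the low-temperature tetragonal (LTT) type. It is shown here that the reduced model first used to support this picture always prefers LTT to LTO order. Restoring a quadrupolar intercell coupling, of relative strength $\kappa$, changes this. For $1/2<\kappa<1$, deep wells, and a long but finite interaction range, a lattice of quantum four-well rotors in two or more dimensions is proved to have disordered, dynamic LTO, and LTT phases on cooling. Neither a mean-field approximation nor a truncation of levels is used. In the LTO phase the orthorhombic symmetry is exact, although the individual tilts stay close to the LTT wells.

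## 1. Introduction

On cooling, La$_{2-x}$Ba$_x$CuO$_4$ passes from a high-temperature tetragonal (HTT) phase through the LTO phase to the LTT phase. Some compositions have a less orthorhombic (LTLO) phase [1,2]. The mean tilt of the CuO$_6$ octahedra vanishes in HTT, lies on a diagonal in LTO, lies on an axis in LTT, and has an intermediate direction in LTLO.

Markiewicz [3] proposed that the only potential wells are the four LTT tilts, and that the LTO phase is a dynamic average over two of them. His main result was a mean-field phase diagram with the sequence HTT → LTO → LTT, computed from four levels and perturbatively in their overlap. Entropic stabilization of the LTO phase had also been suggested in Ref. [4]. Neutron scattering has since found LTT-like local tilts inside the LTO phase [2,5], as has a Monte Carlo study reviewed in Ref. [2].

In the classical four-well limit, the dynamic LTO phase is the "$\langle\sigma\rangle$ phase" of the isotropic Ashkin-Teller model, in which just one of two equivalent Ising fields orders. Ditzian et al. [6] predicted it in 1980, and mean-field theory also yields an analog of LTLO [7]. The partially ordered phases established in Refs. [8] are different ones, in which the *product* of the two fields orders. The closest rigorous result known to me is the general theorem of Peled and Spinka [9]. It gives two-well order for nearest neighbors at large coordination number, at the endpoint $\kappa=1$ where the ground state is already degenerate. The mean-field bounds of Ref. [10] require a reflection positivity that a repulsive quadrupolar term spoils. I know of no earlier proof of such a phase lying between a disordered phase and a fully ordered one.

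This paper gives such a proof, with tunneling included. It builds on the theory of long-range (Kac) interactions [11], which produces states *close* to the mean-field solutions. Closeness cannot tell LTO from a weakly distorted LTLO, so a further argument is needed to show that the remaining mirror symmetry is exactly unbroken.

Section 2 defines the model, and Section 3 rules out the mechanism of Ref. [3]. Section 4 solves the variational problem that locates the phases. Section 5 states and proves the main result, Theorem 3, and Section 6 discusses its scope. Three Appendices supply the technical estimates.

## 2. Tilt Hamiltonian

### 2a. Intracell and Intercell Terms

Let $\phi_x$ be the staggered tilt direction at $x\in\mathbb Z^d$, $d\ge2$. The Hamiltonian is

$$H=\sum_x\Big(-\alpha\frac{\partial^2}{\partial\phi_x^2}-E_b\cos4\phi_x\Big)+\frac12\sum_{x,y}j(x-y)W(\phi_x,\phi_y),\tag{1a}$$

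$$W(\phi,\phi')=-2\cos(\phi-\phi')+\kappa\cos2\phi\cos2\phi'.\tag{1b}$$

Here $\alpha,E_b>0$, and $j\ge0$ is even and of finite range, with $\sum_xj(x)=1$. The terms are as follows.

- **Four-well rotor.** The first sum is the Mathieu operator of Ref. [3], Eq. 32a. Its wells are the LTT tilts $\phi=s\pi/2$, $s=0,1,2,3$.
- **Bilinear coupling.** The mean-field form of the first term of $W$ is Eq. 38b of Ref. [3].
- **Quadrupolar coupling.** The quartic bond energy in Eq. 27a of Ref. [3] contains $\cos^2\phi\cos^2\phi'$, and hence a term of the second type. It was lost there on linearizing in the mean tilt.

With $\sigma=\cos\phi+\sin\phi$ and $\tau=\cos\phi-\sin\phi$, Eq. 1b takes the Ashkin-Teller form $W=-\sigma\sigma'-\tau\tau'+\kappa\sigma\tau\sigma'\tau'$. Equal, adjacent, and opposite wells have $W=\kappa-2$, $-\kappa$, and $\kappa+2$. For $0\le\kappa<1$ the four-well ground states are therefore pure LTT. The symmetry group $G$ of the square acts on the angles and preserves $H$.

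### 2b. Berry Phase

The wave function acquires a factor $e^{i\chi}$ under $\phi_x\to\phi_x+2\pi$. Reference [3] takes $\chi=\pi$, as for linear JT coupling. However, its electronic pseudospin field (Eq. 29b there) has components proportional to $\cos2\phi$ and $\sin2\phi$. When both are present, the field turns twice in one turn of $\phi$, so its real eigenvector returns to itself. Thus $\chi=0$, as is usual for quadratic coupling [12]. Section 3 allows any $\chi$, and Section 5 takes $\chi=0$.

### 2c. Equilibrium States

For $\chi=0$, the Feynman-Kac formula attaches to each site a closed path $\omega_x(t)$, $0\le t\le\beta=1/k_BT$. Its a priori law $\nu$ is the $G$-invariant path measure of one rotor. Two paths interact with action $j\int_0^\beta W\,dt$. An *equilibrium state* means a Gibbs measure [13] of this path system. These measures give the tilt expectations in the thermodynamic limits of $e^{-\beta H}/Z$.

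Let $s(\omega)$ be the well nearest to $\omega(0)$, and set

$$n(\omega)=\frac1\beta\int_0^\beta\mathrm{dist}\big(\omega(t),s(\omega)\pi/2\big)\,dt,\qquad\epsilon=\int n\,d\nu.\tag{2}$$

The number $\epsilon$ measures both vibration and tunneling. It tends to zero as $E_b\to\infty$ (Appendix III). I also allow $\nu$ to be uniform on the four constant paths. This is the classical Ashkin-Teller model, with $\epsilon=0$.

## 3. Bilinear Coupling: Absence of an LTO Phase

**Theorem 1.** *Let $\kappa\le0$, with $\alpha,E_b,\beta>0$ and $j,\chi$ arbitrary. Let $Z(B,\theta)$ be the partition function of a finite set of sites with the added field $-B\sum_x\cos(\phi_x-\theta)$, $B>0$. Then $Z(B,\theta)\le Z(B,0)$, with equality only when $\theta$ is a multiple of $\pi/2$.*

*Proof.* This is a standard positivity argument. In the angular momentum basis the kinetic energy is diagonal for every $\chi$. The potential is bounded, so the Dyson series for $Z$ converges absolutely. Each term of minus the potential has nonnegative matrix elements, except for the field, whose elements are $Be^{\pm i\theta}/2$. Hence $Z=\sum_kc_k\cos k\theta$ with $c_k\ge0$. Four field steps at one site, undone by one step of $\cos4\phi$, show that $c_4>0$. ∎

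In the reduced model of Ref. [3], the mean-field free energy at a tilt of size $m$ and direction $\theta$ is

$$|H_0'|m^2/2-k_BT\ln Z(|H_0'|m,\theta),$$

where $Z$ refers to one site. Every ordered minimizer is therefore LTT. The LTO region in Fig. 9 of Ref. [3] must come from the further approximations made there. (The four-state matrix used for that figure is not symmetric as printed.)

The lattice model has no pure LTO phase either. Among translation-invariant equilibrium states, the largest tilt component along $\theta$ is the right derivative at $B=0$ of the limiting $k_BT\ln Z$ per site. By Theorem 1 it is maximal at $\theta=0$. If all ergodic states had diagonal tilts, of maximal size $m>0$, this would give $m\le m/\sqrt2$.

## 4. Quadrupolar Coupling: The Variational Problem

### 4a. Reduction to One Variable

From now on $0\le\kappa\le1$. For a probability vector $p$ on the four wells, define

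$$f(p)=\beta e(p)+\sum_sp(s)\ln4p(s),\qquad e(p)=\frac12\sum_{s,s'}p(s)p(s')W(s,s').\tag{3}$$

Let $f_*$ be the minimum and $M$ the set of minimizers. These lie in the interior of the simplex. Call $\beta$ *regular* if $M$ is a single $G$-orbit on which the Hessian of $f$ is positive definite.

Use the coordinates

$$v=2\beta[p(0)+p(2)],\quad w=2\beta[p(1)+p(3)],\quad m=\frac{p(0)-p(2)}{p(0)+p(2)},\quad m'=\frac{p(1)-p(3)}{p(1)+p(3)}.$$

Then $v+w=2\beta$, and up to a constant $2\beta f=\Phi(v,m)+\Phi(w,m')$, where

$$\Phi(v,m)=v\ln v-v+\frac{(\kappa-m^2)v^2}2+v\sum_\pm\frac{1\pm m}2\ln(1\pm m).$$

For $v\le1$ the minimum over $m$ is at zero. For $v>1$ it is at $m=\pm\tanh h$, where $v=h\coth h$. It is nondegenerate unless $v=1$. The minimum value $\Psi(v)$ has derivative

$$\psi(v)=\begin{cases}\kappa v+\ln v,&v\le1,\\ \kappa v-\ln(\sinh h/h),&v\ge1.\end{cases}\tag{4}$$

For $v>1$ write $\psi'=\kappa-\rho(v)$. Appendix I shows that $\rho$ increases strictly from $1/2$ to $1$, that $\rho>1-1/v$, and that $\rho''>0$ near $v=1$. In particular $\psi$ is strictly concave on $(0,\infty)$.

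By symmetry, take $v=\beta+\delta$ and $w=\beta-\delta$ with $\delta\ge0$. It remains to minimize

$$F(\delta)=\Psi(\beta+\delta)+\Psi(\beta-\delta),\qquad F'(\delta)=\psi(v)-\psi(w).\tag{5}$$

The relevant solutions are:

| Type | Condition | Orbit size | Mirrors fixing $p$ |
|---|---|---|---|
| HTT | $v=w<1$ | 1 | all |
| LTO | $v=w>1$ | 4 | one diagonal |
| LTLO | $v>w>1$ | 8 | none |
| LTT | $v>1>w$ | 4 | one axial |

### 4b. LTO vs LTT

The mean-field phases themselves are known [6,7]. Section 5 needs the following precise statement about global minima.

**Theorem 2.** *For $\beta<1$ the minimizer is HTT. For $\beta>1$:*

*(i) If $\kappa\le1/2$, the minimizers are LTT.*

*(ii) If $1/2<\kappa<1$, there are $1<\beta_2\le\beta_3<\infty$ such that the minimizers are LTO on $(1,\beta_2)$, LTLO on $(\beta_2,\beta_3)$, and LTT on $(\beta_3,\infty)$. With $\rho(v_0)=\kappa$, one has $(1+v_0)/2\le\beta_2\le v_0$. For $\kappa$ near $1/2$, $\beta_2=\beta_3$ and the minimizer jumps. For $\kappa$ near $1$, $\beta_2<\beta_3$.*

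*(iii) If $\kappa=1$, the minimizers are LTO.*

*All these $\beta$ are regular, apart from at most countably many in $(\beta_2,\beta_3)$.*

*Proof.* We have $\psi'>\kappa-1$ everywhere, and $\psi'>\kappa+1$ on $(0,1)$. Hence

$$F''=\psi'(v)+\psi'(w)>0\quad\text{whenever }w<1.\tag{6}$$

This settles $\beta<1$. If $\kappa\le1/2$, then $F'<0$ on $(0,\beta-1]$, and Eq. 6 gives a unique minimizer, with $w<1$. If $\kappa=1$, then $\psi'>0$, so $\delta=0$ is the unique minimizer.

In case (ii), $\psi$ rises to a maximum at $v_0>1$ and then falls to $-\infty$. Define $v_1>v_0$ by $\psi(v_1)=\psi(1)$.

By strict concavity of $\psi$, $F'(\delta)$ decreases strictly with $\beta$ for each $\delta>0$. So does $F(\delta)-F(\tilde\delta)$ for $\delta>\tilde\delta$. Consequently every choice of minimizers $\delta(\beta)$ is nondecreasing, and the minimizer is unique except at countably many $\beta$.

Let $\beta_2$ be the largest $\beta$ at which $\delta=0$ is a minimizer. The condition $F''(0)\ge0$ gives $\beta_2\le v_0$. For $1<\beta\le(1+v_0)/2$, $F'$ is positive on $(0,\beta-1]$ and increasing beyond it. This gives the lower bound on $\beta_2$.

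A minimizer with $\delta>0$ lies on the curve $\psi(v)=\psi(w)$, $w<v_0<v$. Along this curve $v$ rises as $w$ falls, so $w$ decreases strictly with $\beta$. Let $\beta_3$ be the infimum of those $\beta>1$ that have a minimizer with $w\le1$. It is finite, since $w>1$ on the curve forces $2\beta<v_0+v_1$. Above $\beta_3$ every minimizer has $w<1$, and Eq. 6 gives uniqueness.

When $v,w\ne1$, the Hessian of $f$ is positive definite precisely when $F''>0$. This holds for HTT and LTT by Eq. 6, and for LTO because $\psi'(\beta)>0$. On the LTLO part of the curve, $2\,d\beta/dw=F''/\psi'(v)$. If $\beta_2<\beta_3$, the analytic function $\beta(w)$ is nonconstant, so $F''$ has only isolated zeros there.

As $\kappa\downarrow1/2$ we have $v_1\downarrow1$, so eventually $\rho''>0$ on $[1,v_1]$. At an LTLO critical point $\delta_*$, it follows that $F'''=\rho'(w)-\rho'(v)<0$ on $(0,\delta_*]$. Then $F'$ is strictly concave and vanishes at both ends, so $F(\delta_*)>F(0)$. Thus $\beta_2=\beta_3$, and $\delta$ jumps from zero to at least $\beta_2-1$.

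As $\kappa\uparrow1$ we have $v_0\to\infty$, with $(1-\kappa)v_0\le1$. Equation 4 gives $\psi(v)\ge\ln2h-(1-\kappa)v$, so $\psi(2v_0)\to\infty$ and eventually $v_1>2v_0$. Since $w\le1$ on the curve forces $v\ge v_1$, we get $\beta_3\ge v_1/2>v_0\ge\beta_2$. ∎

## 5. Phases of the Lattice Model

### 5a. Main Result

Let $R$ be an integer, $V=R^d$, and $Q_z=z+\{0,\dots,R-1\}^d$. Take the coupling of range $R$,

$$j(x)=|Q_0\cap Q_x|/V^2.\tag{7}$$

**Theorem 3.** *Let $d\ge2$, $0\le\kappa\le1$, and $\delta_0>0$. Let $I$ be a compact set of regular $\beta>0$. There are $R_0$ and $\epsilon_0>0$ such that, for $R\ge R_0$, $\epsilon\le\epsilon_0$, and $\beta\in I$, every translation-invariant ergodic equilibrium state $\mu$ has a label $p\in M$ with these properties.*

*(a) $|\mu(s_x=s)-p(s)|\le\delta_0$ for each $s$, and $\mu(n_x)\le\delta_0$.*

*(b) The state $\mu$, and almost every pure state in its decomposition, is exactly invariant under each mirror $r$ that fixes $p$. If $O$ is a bounded one-site observable odd under $r$, then $|\mu(O_xO_y)|\le Ce^{-c|x-y|/R}$.*

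*Every $p\in M$ occurs as a label.*

For $1/2<\kappa<1$, let $I$ contain a closed interval from each regime of Theorem 2, and take $\delta_0$ small. One fixed Hamiltonian, with $R$ and $E_b$ large, then passes through the following phases on cooling (up to symmetry):

| Phase | Order parameters |
|---|---|
| HTT | $\langle\sigma\rangle=\langle\tau\rangle=\langle\cos2\phi\rangle=0$ |
| dynamic LTO | $\langle\sigma\rangle>0,\quad\langle\tau\rangle=\langle\cos2\phi\rangle=0$ |
| LTLO (if $\beta_2<\beta_3$) | $\langle\sigma\rangle>\langle\tau\rangle>0$ |
| LTT | $\langle\sigma\rangle=\langle\tau\rangle>0$ |

The proof occupies Sections 5b–5d. Constants $C,c$ are independent of $R$ and $\epsilon$. They are uniform on $I$, because regular minimizers vary continuously with $\beta$. Lattice distances are in the maximum norm.

### 5b. Contours

With Eq. 7, the interaction action is $\beta\sum_ze_z$, where

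$$e_z=\frac1{2\beta V^2}\sum_{x,y\in Q_z}\int_0^\beta W(\omega_x,\omega_y)\,dt.$$

Let $\mathbf 1_s$ be the probability vector concentrated on well $s$. Let $P_z$ and $\bar n_z$ be the averages of $\mathbf 1_{s_x}$ and $n_x$ over $Q_z$. Since $W$ is Lipschitz,

$$|e_z-e(P_z)|\le C\bar n_z.\tag{8}$$

Tile the lattice by *blocks* $B_i=Q_{Ri}$, $i\in\mathbb Z^d$, and define

$$D_z(p)=\sum_i\Big|\frac1V\sum_{x\in Q_z\cap B_i}(\mathbf 1_{s_x}-p)\Big|^2+\bar n_z,\qquad D_z=\min_{p\in M}D_z(p).\tag{9}$$

At most $2^d$ blocks contribute, so $|P_z-p|^2\le2^dD_z(p)$. Also, $D_z(p)$ is bounded, and it changes by at most $C/R$ when $z$ moves one step.

Fix a small $\zeta>0$. Call $z$ *good, with label $p\in M$*, if $D_z(p)\le\zeta$. For small $\zeta$ and large $R$ the label is unique, and good points at distance one share it. A block is good if all its points are good, and otherwise it is *bad*. Touching good blocks have the same label.

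Identify blocks with their indices. Given an integer $\ell$, a *contour* $\Gamma$ is a maximal set of bad blocks linked by steps of length at most $2\ell+1$. Write $\Gamma^k$ for the set of blocks within distance $k$ of $\Gamma$. Then $\Gamma^\ell$ is $*$-connected, that is, connected when diagonal steps are allowed.

I use the following theorem of Kesten, in the form proved by Timár [14]. If a finite subset of $\mathbb Z^d$ is $*$-connected, then in each nearest-neighbor component of its complement, the points at distance one from the set form a connected set. I call that set a *ring*.

**Lemma 4.** *For each small $\zeta$ there are $\ell$ and $c>0$ such that, for large $R$ and small $\epsilon$, every equilibrium state satisfies*

$$\mu(\Gamma_1,\dots,\Gamma_m\text{ are contours})\le e^{-cV\sum_i|\Gamma_i|}\tag{10}$$

*for all distinct finite $\Gamma_1,\dots,\Gamma_m$.*

The proof is in Appendix II. The number of possible contours of $k$ blocks through a given block is at most $C^k$.

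### 5c. Long-Range Order

An ergodic equilibrium state is the average of finitely many translates of an equilibrium state that is ergodic under $R\mathbb Z^d$. Its one-site expectations are the block averages of the latter. It therefore suffices to treat an $R\mathbb Z^d$-ergodic $\mu$, with (a) read as a block average.

*All contours are finite.* Suppose a given block lies in an infinite contour with probability $2q>0$. Let $\Lambda$ be a cube of $L^d$ blocks. With probability at least $q$, at least $qL^d$ blocks of $\Lambda$ are then bad and linked, inside $\Lambda$, to its boundary layer of width $2\ell+1$. This event depends only on the paths in $\Lambda^1$.

For large $R$ there is an $R$-periodic pattern of wells that makes the first term of $D_z(p)$ at most $\zeta/2$ for all $z$. Indeed, an independent sample from $p$ in one block works with high probability, by Hoeffding's inequality applied to its at most $R^{2d}$ subrectangles.

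Require this pattern, together with $n_x\le\zeta/2$, on $\Lambda^{2\ell+5}\setminus\Lambda^1$. For $\epsilon\le\zeta/4$, the requirement has conditional probability at least $e^{-C_RL^{d-1}}$, whatever the other paths are. It produces a good shell that no contour can cross.

The $qL^d$ blocks then belong to finite contours meeting the boundary layer. By Eq. 10, this has probability at most

$$e^{-qL^d}\prod_\Gamma\big(1+e^{(1-cV)|\Gamma|}\big)\le e^{-qL^d+CL^{d-1}},$$

where the product is over possible contours meeting the layer. For large $L$ this contradicts the lower bound $qe^{-C_RL^{d-1}}$.

*One label prevails.* Let $N(\Gamma)$ be the smallest box containing $\Gamma^\ell$. Call a block *free* if it lies in no $N(\Gamma)$. By Eq. 10, a block fails to be free with probability at most

$$\sum_{k\ge1}(Ck)^dC^ke^{-cVk},$$

which tends to zero as $R\to\infty$.

Join two free blocks by a nearest-neighbor path. Whenever it meets some $\Gamma^\ell$, replace the part from first entry to last exit by a path in the exterior ring of $\Gamma^\ell$. Distinct contours are at least $2\ell+2$ apart, so this ring meets no other thickened contour. The final path consists of good blocks, so all free blocks share a label.

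By ergodicity this label $p$ is nonrandom. On a free block, $|P_z-p|^2\le2^d\zeta$ and $\bar n_z\le\zeta$. This proves (a) for small $\zeta$ and large $R$. Ergodic equilibrium states exist [13], and applying $G$ to one of them produces every label.

### 5d. Exact Mirror Symmetry

Let $r$ be a mirror fixing $p$. Following Wolff's embedding [15], specify each path by its orbit $\{\omega_x,r\omega_x\}$ and a sign $\eta_x$. If $r\omega_x=\omega_x$, use an independent fair sign. Given the orbits in a finite region and all paths outside it, the signs form an Ising model with couplings of size

$$|J_{xy}|=j(x-y)A(\omega_x,\omega_y),\qquad A(\omega,\omega')=\frac12\Big|\int_0^\beta[W(\omega,r\omega')-W(\omega,\omega')]\,dt\Big|.\tag{11}$$

I show that this Ising model is disordered.

*Contraction in the good region.* For paths resting in wells, the signed version of $A$ is

$$\beta\tau\tau'(1-\kappa\sigma\sigma')\quad\text{for }r:\tau\to-\tau,\qquad\qquad2\beta\sin\phi\sin\phi'\quad\text{for }r:\phi\to-\phi.$$

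The other two mirrors are conjugate to these. In each case the expression equals $A(s,s')\,\mathrm{sg}(s)\,\mathrm{sg}(s')$, where $\mathrm{sg}=\pm1$ on the two sides of the mirror and $0$ on it.

Let $y$ be the Perron vector of the matrix $A(s,s')p(s')$, with eigenvalue $\lambda_0>0$. It is even under $r$ and vanishes on the mirror. The Hessian of $f$ in the direction $p\,y\,\mathrm{sg}$ is $(1-\lambda_0)\sum_sp(s)y(s)^2$. Regularity therefore gives $\lambda_0<1$.

Fix $\lambda_1\in(\lambda_0,1)$ and set $u_0=\sum_{k\ge0}\lambda_1^{-k}(Ap)^k1$. Then $u_0\ge1$ and $(Ap)u_0\le\lambda_1u_0$.

For general paths, $A(\omega,\omega')\le A(s,s')+C(n+n')$. Put $u(\omega)=u_0(s)+C'n(\omega)$, with $\lambda_1C'=C\max u_0$. If $z$ is good with label $p$, then

$$\frac1V\sum_{x'\in Q_z}A(\omega,\omega_{x'})u(\omega_{x'})\le\lambda_1u(\omega)+C''\sqrt\zeta\le\lambda u(\omega)$$

for some $\lambda<1$, provided $\zeta$ was chosen small.

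Call a site free if its block and all touching blocks are free. Averaging over the cubes that contain it gives

$$\sum_{x'}|J_{xx'}|u(\omega_{x'})\le\lambda u(\omega_x)\qquad(x\text{ free}).\tag{12}$$

At every site, $\sum_{x'}|J_{xx'}|\le C$. Give a walk the weight $\prod|J|$. The $k$-step walks from a given site whose intermediate sites are all free have total weight at most $C\lambda^k$. Steps are shorter than $R$. Hence such walks from a set $X$ to a set $X'$ have total weight at most

$$C|X|e^{-2b\,\mathrm{dist}(X,X')/R},\qquad e^{-2b}=\lambda.\tag{13}$$

*Crossing the contours.* Let $\mathcal M_L$ be the magnetization at $x$ of the Ising ferromagnet with couplings $|J|$, in the ball of radius $L$ about $x$, with plus boundary condition.

Let $X(\Gamma)$ consist of the sites in blocks within distance one of $N(\Gamma)$. It has diameter at most $CR|\Gamma|$ and at most $CV|\Gamma|^d$ sites. Assign each nonfree site of the ball to one contour whose $X(\Gamma)$ contains it. Merge the spins assigned to the same contour. By Griffiths' inequality [16], this can only increase $\mathcal M_L$.

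Fisher's inequality [17] bounds a ferromagnetic two-point function by the sum of $\prod\tanh J$ over self-avoiding walks. Apply it with the boundary treated as one spin. Each merged spin is visited at most once, so Eq. 13 gives

$$\mathcal M_L\le\sum_{m\ge0}\ \sum_{\Gamma_1,\dots,\Gamma_m}\ \prod_{i=0}^mC|X_i|e^{-2b\,\mathrm{dist}(X_i,X_{i+1})/R}.$$

The inner sum is over distinct contours of the configuration. Here $X_0=\{x\}$, $X_i=X(\Gamma_i)$, and $X_{m+1}$ is the exterior of the ball.

The gaps and diameters add up to at least $L$. Half of the total exponent thus yields a factor $e^{-bL/R}\prod_ie^{C|\Gamma_i|}$. Now average using Eq. 10, and use the other half to sum over the block translates of each $\Gamma_i$. Each such sum costs at most $C|X_{i-1}||X_i|$. Therefore

$$\mu(\mathcal M_L)\le Ce^{-bL/R}\sum_{m\ge0}\Big(C\sum_{\Gamma\ni0}|X(\Gamma)|^3e^{(C-cV)|\Gamma|}\Big)^m\le2Ce^{-bL/R}\tag{14}$$

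for large $R$.

*Conclusion.* Given the orbits, a bounded local observable odd under $r$ is a bounded linear combination of products of an odd number of signs. By Ginibre's comparison inequality [16], the conditional mean of each product is bounded in modulus by its mean in the ferromagnet with plus boundary. That mean is at most the sum of the magnetizations of its sites, since in the random-cluster representation one of them must be joined to the boundary.

By Eq. 14, the conditional mean of the observable, given the exterior of a growing ball, tends to zero in $L^1$. Its mean therefore vanishes in $\mu$ and in almost every pure component. For the two-point bound, take $L=|x-y|-1$, so that $O_y$ is fixed by the conditioning. This proves (b). ∎

## 6. Discussion

### 6a. Dynamic JT Phase

Theorem 3 establishes the physical picture of Ref. [3], but with a different mechanism. Overlap between wells cannot stabilize the LTO phase (Theorem 1). A repulsive quadrupolar coupling can, because it makes adjacent wells cheap enough for their mixing entropy to prevail.

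The phase is dynamic in a precise sense. Even in a pure state, each octahedron occupies the two favored wells with exactly equal probability. Correlations of the local JT distortion $\cos2\phi$ decay exponentially. This agrees qualitatively with the short-ranged LTT-like fluctuations reported in Ref. [2].

The threshold $\kappa=1/2$ is sharp at long range. For $0\le\kappa\le1/2$, Theorems 2 and 3 give only HTT and LTT on any compact set of $\beta\ne1$. At $\kappa=1$ they give only HTT and LTO, which realizes the case of Ref. [3] in which the static JT phase is absent. At $\epsilon=0$ they prove the $\langle\sigma\rangle$ phase of a finite-range Ashkin-Teller model in every $d\ge2$, and also the phase with unequal magnetizations when $\kappa$ is near 1.

### 6b. Limitations

The proof needs large $R$ and deep wells, and it gives no numerical value of $R_0$. It does not cover nearest-neighbor coupling, or tunneling with $\chi=\pi$, for which the path weights are not positive. It also leaves out narrow windows around the transitions, and the limit $T\to0$ at fixed $R$. The order of the transitions on the lattice is thus not determined, and the jump in Theorem 2 is a mean-field statement. The value of $\kappa$ in the cuprates has not been estimated here.

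## Appendix I: The Function $\rho$

Let $v=h\coth h$ and $y=h^2/\sinh^2h=v^2-h^2$, so that $0<y<1$. Then $dv/dh=(v-y)/h$, and $d\ln(\sinh h/h)/dh=(v-1)/h$. Hence

$$\rho=\frac{v-1}{v-y},\qquad\frac{dy}{dv}=-2y\rho.\tag{I1}$$

This gives $1-1/v<\rho<1$. Since $v=1+h^2/3+\cdots$ is analytic in $h^2$, $\rho$ is analytic at $v=1$. Expanding Eq. I1 gives

$$\rho=\frac12+\frac{v-1}{10}+\frac{(v-1)^2}{350}+\cdots.\tag{I2}$$

Differentiating $(v-y)\rho=v-1$ gives $(v-y)\rho'=1-\rho-2y\rho^2$. At a zero of $\rho'$ with $v>1$, a second differentiation gives $(v-y)\rho''=4y\rho^3>0$. But $\rho'$ starts positive, so its first zero would need $\rho''\le0$. Thus $\rho'>0$ throughout.

## Appendix II: Proof of Lemma 4

### IIa: One Cube

For $p\in M$, stationarity of $f$ gives the exact identity

$$\beta e(P)=f_*-\sum_sP(s)\ln4p(s)+\beta e(P-p)\tag{II1}$$

for every probability vector $P$, where $|e(P-p)|\le C|P-p|^2$. Regularity and compactness give $f(P)\ge f_*+c\,\mathrm{dist}(P,M)^2$.

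Write $o$ for an error bounded by $C(\epsilon+V^{-1}\ln V)$. I claim that, for some $a>0$,

$$\Big(\int e^{V(-\beta e_z+aD_z)}d\nu\Big)^{1/V}\le e^{-f_*+o}.\tag{II2}$$

By Eq. 8, the terms in $n_x$ contribute at most $(1+C\epsilon)^V$ once the wells are fixed. What remains depends only on the well distributions $P^i$ in the pieces $Q_z\cap B_i$, whose volume fractions I denote by $\vartheta_i$.

There are at most $(V+1)^{4\cdot2^d}$ families $(P^i)$. Each has probability at most $\exp[-V\sum_i\vartheta_i\mathcal S(P^i)]$, where $\mathcal S(P)=\sum_sP(s)\ln4P(s)$. Pinsker's inequality gives

$$\sum_i\vartheta_i\mathcal S(P^i)\ge\mathcal S(P_z)+\frac12\sum_i\vartheta_i|P^i-P_z|^2.$$

On the other hand,

$$D_z-\bar n_z\le2\sum_i\vartheta_i|P^i-P_z|^2+2\,\mathrm{dist}(P_z,M)^2.$$

Together with the quadratic lower bound on $f$, these prove Eq. II2 for small $a$.

### IIb: Choice of a Cut

Let $\Gamma$ be a possible finite contour. Let $E_\Gamma$ be the event that its blocks are bad and the other blocks of $\Gamma^{\ell+1}$ are good. This event holds whenever $\Gamma$ is a contour.

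Let $S_k$ be the sum of $D_z$ over the points of the blocks of $\Gamma^k$. Within distance $c\zeta R$ of a bad point, $D_z\ge\zeta/2$. On $E_\Gamma$, therefore,

$$S_1\ge c_1V|\Gamma|,\qquad S_\ell\le C(2\ell+1)^dV|\Gamma|,$$

with $c_1=c_1(\zeta)>0$ independent of $\ell$.

Let $\gamma>0$ be a constant to be fixed below. For $\ell$ large enough, some even $k$ with $2\le k\le\ell-3$ satisfies $S_{k+1}\le(1+\gamma)S_{k-1}$. Otherwise $S_\ell/S_1$ would grow exponentially in $\ell$. (This is De Giorgi's slicing device.)

Let $U$ be the set of sites in $\Gamma^k$. A cube $Q_z$ that meets $U$ is *inner* if it lies in $U$, and *cut* otherwise. Points $z$ in $\Gamma^{k-1}$ give inner cubes. Cut cubes have $z$ in $\Gamma^{k+1}\setminus\Gamma^{k-1}$, so they are good. The sums of $D_z$ over the two classes satisfy

$$S_{\rm in}\ge c_1V|\Gamma|,\qquad S_{\rm cut}\le\gamma S_{\rm in}.\tag{II3}$$

The number $\mathcal N$ of cubes meeting $U$ is at most $(2\ell+1)^dV|\Gamma|$.

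Let $\Omega$ be a nearest-neighbor component of the complement of $\Gamma^k$. All blocks of $\Omega\cap\Gamma^{\ell+1}$ have one label $p_\Omega$. To see this, join two of them by a path in $\Omega$, and replace each excursion outside $\Gamma^{\ell+1}$ by a path in the corresponding ring of $\Gamma^\ell$. The new path is good. A cut cube that meets $\Omega$ also has label $p_\Omega$.

Fix $k$ and all the labels, and call the resulting subevent of $E_\Gamma$, including Eq. II3, $E'$. There are at most $\ell\,8^{(2\ell+1)^d|\Gamma|}$ such choices.

### IIc: Erasing the Contour

Let $p^0$ be the label of the infinite component. In each finite component $\Omega$, apply an element of $G$ that takes $p_\Omega$ to $p^0$. This maps a configuration $\xi$ outside $U$ to a configuration $g\xi$. The map preserves $\nu$. It also preserves $e_z$ and $D_z$ for cubes that avoid $U$, since each such cube lies in one component.

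Define

$$Z(\xi;E')=\int1_{E'}\exp\Big(-\beta\sum_{Q_z\cap U\ne\emptyset}e_z\Big)\,d\nu(\omega_U),$$

and let $Z(\xi)$ be the same integral without the indicator. For $x\notin U$, let $p_x$ be the label of its component, and put

$$K(\xi)=\frac1V\sum_{z\ \rm cut}\ \sum_{x\in Q_z\setminus U}\ln4p_x(s_x).$$

Let $Y(\xi)$ be the sum over cut cubes of those terms of Eq. 9 that come from blocks and sites outside $U$, evaluated at the fixed labels. On $E'$ we have $Y\le S_{\rm cut}$.

*Lower bound.* In $Z(g\xi)$, apply Eqs. 8 and II1 with $p=p^0$ to every cube. The logarithms at sites outside $U$ sum to $K(\xi)$. Each site of $U$ lies in exactly $V$ cubes, so the logarithms inside $U$ change $\nu$ into the probability measure $4p^0(s)\nu$.

Under this product measure, the part of $P_z-p^0$ from inside $U$ has mean zero and variance at most $1/V$. Each $n_x$ in $U$ has mean $\epsilon$. Jensen's inequality gives

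$$Z(g\xi)\ge\exp(-\mathcal Nf_*+K-C_1Y-\mathcal No).\tag{II4}$$

*Upper bound.* On $E'$, a cut cube with label $p$ satisfies

$$-\beta e_z\le-f_*+\frac1V\sum_{x\in Q_z}\ln4p(s_x)+C_2D_z.$$

The constants $a,C_1,C_2$ do not depend on $\ell$, so we may choose $\gamma=a/[2(C_1+C_2)]$. Equation II3 then gives

$$C_2S_{\rm cut}\le aS_{\rm in}-C_1Y-ac_1V|\Gamma|/2.$$

The integrand of $Z(\xi;E')$ is therefore at most $\exp(K-C_1Y-ac_1V|\Gamma|/2)\prod_z\mathcal F_z$, where

$$\mathcal F_z=e^{-\beta e_z+aD_z}\quad\text{(inner)},\qquad\mathcal F_z=e^{-f_*}\prod_{x\in Q_z\cap U}[4p(s_x)]^{1/V}\quad\text{(cut)}.$$

Finner's inequality [18] states that, for a product probability measure and nonnegative functions such that each variable enters at most $V$ of them,

$$\int\prod_z\mathcal F_z\le\prod_z\Big(\int\mathcal F_z^V\Big)^{1/V}.$$

A cut cube contributes exactly $e^{-f_*}$, and an inner cube is bounded by Eq. II2. Comparison with Eq. II4 yields

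$$Z(\xi;E')\le\exp(-ac_1V|\Gamma|/2+2\mathcal No)\,Z(g\xi).\tag{II5}$$

*Several contours.* Let $\mathcal A$ be an intersection of events $E_{\Gamma'}$, with each $\Gamma'$ at distance at least $2\ell+2$ from $\Gamma$. It depends only on the $D_z$ of cubes that avoid $U$, so it is invariant under $g$.

Write the Gibbs conditional distribution in the union of $U$ and the finite components. Insert Eq. II5, and change variables from $\xi$ to $g\xi$. This gives

$$\mu(E'\cap\mathcal A)\le\exp(-ac_1V|\Gamma|/2+2\mathcal No)\,\mu(\mathcal A).$$

With $\ell$ now fixed, take $R$ large and $\epsilon$ small, and sum over the choices of $E'$. The result is

$$\mu(E_\Gamma\cap\mathcal A)\le e^{-ac_1V|\Gamma|/4}\mu(\mathcal A).$$

Induction on the number of contours proves Eq. 10. ∎

## Appendix III: Deep-Well Limit

Fix $\alpha$, and measure the periodic Mathieu levels $E_k$ from the ground state. The standard asymptotics [19] as $E_b\to\infty$ are these: the four lowest levels merge, $E_4\ge c\sqrt{E_b}$, and the span of the four lowest states has an orthonormal basis concentrating on the four wells. Comparison with the free rotor also gives $E_k\ge\alpha k^2/4-C\sqrt{E_b}$.

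Hence $Z=\sum_ke^{-\beta E_k}\to4$, and the law of $\omega(0)$ concentrates on the wells. Moreover,

$$\int\cos[\omega(t)-\omega(0)]\,d\nu=\frac1Z\sum_{k,l}|\langle k|e^{i\phi}|l\rangle|^2e^{-(\beta-t)E_k-tE_l}.$$

All terms are nonnegative, and the contribution from $k,l\le3$ tends to $1$, uniformly in $t$. Thus $\epsilon\to0$, uniformly for $\beta$ in compact subsets of $(0,\infty)$.
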